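\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\aaa}{\mathbb A}
\newcommand{\Xrig}{\XX^{\mathrm{rig}}}
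\newcommand{\Xcan}{\XX^{\mathrm{can}}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Smooth toric Deligne-Mumford stacks via the invariant volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of smooth toric Deligne-Mumford stacks due to Fantechi, Mann and Nironi. The invariant volume form has simple poles along the boundary, and this makes the morphism defined by the boundary divisors \'etale. The stacky fan and the description by root stacks are read off from this morphism, for any generic stabilizer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

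Toric varieties can be defined either by fans or by the action of a dense torus. To pass from the action to the fan, one usually starts from Sumihiro's theorem \cite{Sum}, which provides invariant affine charts.

Both definitions have analogues for stacks. Borisov, Chen and Smith \cite{BCS} attached a quotient stack to every stacky fan. Perroni \cite{Per} described its functor of points by extending the $\Delta$-collections of Cox \cite{Cox}. Fantechi, Mann and Nironi \cite{FMN} considered instead the smooth separated Deligne-Mumford stacks acted on by a dense open Deligne-Mumford torus $T\times\BB G$. We call these \emph{toric stacks}. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{FMN}.

The first theorem rebuilds a toric stack $\XX$ from its coarse moduli space $X$, along the tower
\[
\XX\longrightarrow\Xrig\longrightarrow\Xcan\longrightarrow X
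\]
formed by the rigidification and the canonical stack.

\begin{mainthm}[Fantechi, Mann, Nironi]\label{thm:I}
Let $\XX$ be a toric stack with torus $T\times\BB G$. Then $X$ is a simplicial toric variety. Let $D_1^{\mathrm{can}},\dots,D_n^{\mathrm{can}}$ be the divisors of $\Xcan$ given by the rays of its fan.
\begin{enumerate}
\item There is exactly one $(a_1,\dots,a_n)\in(\nn_{>0})^n$ for which there is a toric isomorphism over $X$
\[
\Xrig\simeq\sqrt[a_1]{D_1^{\mathrm{can}}/\Xcan}\times_{\Xcan}\cdots\times_{\Xcan}\sqrt[a_n]{D_n^{\mathrm{can}}/\Xcan}.
\]
\item Write $G=\prod_{j=1}^{\ell}\mu_{b_j}$. There are $L_1,\dots,L_\ell\in\Pic(\Xrig)$ and a toric isomorphism of $G$-banded gerbes over $\Xrig$
\[
\XX\simeq\sqrt[b_1]{L_1/\Xrig}\times_{\Xrig}\cdots\times_{\Xrig}\sqrt[b_\ell]{L_\ell/\Xrig}.
\]
The banded gerbe determines the class of each $L_j$ modulo $b_j\Pic(\Xrig)$.
\end{enumerate}
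\end{mainthm}

The second theorem compares the two definitions.

\begin{mainthm}[Fantechi, Mann, Nironi]\label{thm:II}
Let $\XX$ be a toric stack, and suppose that the rays of the fan of $X$ span the ambient vector space. Then $\XX$ is isomorphic, as a toric stack, to the stack of a stacky fan. If $\XX$ is an orbifold, this stacky fan is unique.
\end{mainthm}

The proof in \cite{FMN} climbs the tower. It uses the classification of toric varieties for $X$, the universal property of canonical stacks and purity of the branch locus for $\Xrig$, and a spectral sequence for $H^2(\Xrig,\Gm)$ for the gerbe. The last two steps can now be replaced by general theorems, namely the bottom-up theorem of Geraschenko and Satriano \cite{GS2} and the injectivity of restriction on Brauer groups \cite[Proposition 2.5]{AM}. For orbifolds there are two other proofs. Iwanari \cite{Iwa} combines Sumihiro's theorem with logarithmic purity. Geraschenko and Satriano \cite{GS1}, who also treat Artin stacks, avoid the coarse space by means of a local structure theorem based on \'etale slices; their argument is completed by \cite{AHR}.

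Our proof uses none of these results. The boundary divisors of $\XX$ define a morphism $\Phi$ from $\XX$ to a stack of $\Delta$-collections, which is the identity on the torus. The form $\omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}$ has at most simple poles because it is logarithmic. It has a pole along every boundary divisor because the vector fields of the action become dependent there. These two facts say that the Jacobian of $\Phi$ is a unit. So $\Phi$ is \'etale and birational, hence an open immersion, and its image contains every orbit (Theorem \ref{thm:main}). Both theorems then follow by inspecting the target. We do not need the assumption of \cite{FMN} that $X$ is a scheme; for orbifolds, this was known from \cite{GS1,AHR}.

Several ingredients are borrowed. The target of $\Phi$ is Perroni's stack. Its torus action, its description as a product of root gerbes and its comparison with \cite{BCS} are in \cite[\S\S2--4]{Per}; we reprove what we use, since our data are not known beforehand to form a fan. The plan of showing that the boundary divisors define an open immersion is that of \cite[\S5]{GS1}. The determinant of the vector fields appears in Saito's criterion \cite{Sai}, and Winkelmann \cite{Win} uses it to see that the boundary of an open orbit is a divisor. For the variety of a fan, the divisor of $\omega$ is classical \cite[\S4.3]{Ful}. Extending a line bundle by its reflexive hull is also the usual way to prove injectivity for Brauer groups. What we add is the observation that the divisor of $\omega$ can be computed first, and that it then replaces all the local structure theory.

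Section \ref{sec:back} fixes the notation. Section \ref{sec:coll} describes the stacks of $\Delta$-collections. Section \ref{sec:main} contains the main argument. We deduce Theorem \ref{thm:I} in Section \ref{sec:roots} and Theorem \ref{thm:II} in Section \ref{sec:fans}. Appendix \ref{app} proves a standard lemma on \'etale morphisms.

\section{Notations and background}\label{sec:back}

\subsection{Conventions}\label{sub:conv}
Stacks are algebraic and of finite type over $\cc$, and points are $\cc$-points. An orbifold is a smooth separated Deligne-Mumford stack with trivial generic stabilizer. On a smooth Deligne-Mumford stack, divisors, forms and vector fields are computed on \'etale charts. For a tuple $f=(f_1,\dots,f_r)$ of nonzero rational functions we put
\[
\dlog f:=\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_r}{f_r}.
\]
We use two general facts.
\begin{itemize}
\item A line bundle on a dense open substack of a smooth Deligne-Mumford stack extends to the whole stack. Indeed, it has a coherent extension \cite[Corollaire 15.5]{LMB}, whose double dual is reflexive of rank one and therefore invertible \cite[Proposition 1.9]{Har}.
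\item A separated Deligne-Mumford stack has a coarse moduli space, whose formation commutes with passing to open substacks \cite{KM}. If a torus $H$ acts properly on $\Spec R$, the coarse space of $[\Spec R/H]$ is $\Spec R^H$ (see \cite{Alp}).
\end{itemize}

\subsection{Toric stacks}\label{sub:toric}
A \emph{Deligne-Mumford torus} is a Picard stack $\TT$ isomorphic to $T\times\BB G$, with $T$ a torus and $G$ a finite abelian group. We fix such an isomorphism and write $T=\Gm^d$ and $G=\prod_{j=1}^\ell\mu_{b_j}$. An object of $\TT$ over a scheme $S$ is then a tuple
\[
(t_k,\Lambda_j,u_j),\qquad 1\le k\le d,\quad 1\le j\le\ell,
\]
where $t_k$ is a unit, $\Lambda_j$ is a line bundle, and $u_j$ is a nowhere vanishing section of $\Lambda_j^{b_j}$. The group law is the tensor product.

\begin{defn}[{\cite[\S3]{FMN}}]
A \emph{toric stack} is a smooth separated Deligne-Mumford stack $\XX$ with a dense open Deligne-Mumford torus $\TT$ whose group law extends to an action of $\TT$ on $\XX$. A morphism of toric stacks is \emph{toric} if it restricts to a morphism of Picard stacks between the tori.
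\end{defn}

In particular $T$ acts on $\XX$, through $\tau\mapsto(\tau_k,\OO,1)$.

\subsection{Roots, rigidification and canonical stacks}\label{sub:roots}
Let $D$ be an effective Cartier divisor and $L$ a line bundle on a stack $\YY$. The stack $\sqrt[a]{D/\YY}$ classifies line bundles with a section $(E,x)$ together with an isomorphism $(E^a,x^a)\simeq(\OO(D),1)$. The stack $\sqrt[b]{L/\YY}$ classifies line bundles $\Lambda$ with an isomorphism $L\simeq\Lambda^b$, and is a $\mu_b$-banded gerbe. Both are proper and surjective over $\YY$, being locally pulled back from $[\aaa^1/\mu_a]\to\aaa^1$ and $\BB\mu_b\to\Spec\cc$ (see \cite{Cad}). The tori of the fibre products in Theorem \ref{thm:I} are the inverse images of $T$. In part (2), this inverse image is identified with $T\times\BB G$ by trivializing the $L_j$ on $T$.

The rigidification $\Xrig$ is obtained by dividing all automorphism groups by the generic stabilizer, that is, by the union of the top-dimensional components of the inertia stack. If $r:\XX\to\YY$ is a $G$-banded gerbe over an orbifold, this union is the relative inertia $G\times\XX$, so $\YY=\Xrig$. Moreover $r^*$ identifies $\Pic(\YY)$ with the group of line bundles on $\XX$ on which $G$ acts trivially.

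An orbifold is \emph{canonical} if the map to its coarse space is an isomorphism outside a locus of codimension at least $2$. The stack $\Xcan$ is the canonical toric orbifold with coarse space $X$. Its existence and uniqueness will come out of the proof.

\section{Stacks of $\Delta$-collections}\label{sec:coll}

In this section we define the model stacks and show that, when they are separated, their defining data form a fan.

Let $\Delta$ be a simplicial complex with vertices $1,\dots,n$. Thus $\Delta$ is a family of subsets of $\{1,\dots,n\}$ which is closed under taking subsets and contains $\emptyset$ and the singletons. For each vertex $i$, fix $w_i=(w_{ik})\in\zz^d$ and $c_i=(c_{ij})\in\zz^\ell$.

\begin{defn}[cf.\ \cite{Cox,Per}]
An object of the stack $\CC=\CC(\Delta,w,c)$ over $S$ consists of
\begin{itemize}
\item line bundles with sections $(E_i,x_i)$, for $1\le i\le n$, such that $\{i\mid x_i(P)=0\}\in\Delta$ for every $P\in S$;
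\item isomorphisms $y_k:\bigotimes_iE_i^{w_{ik}}\to\OO_S$, for $1\le k\le d$;
\item line bundles $\Lambda_j$ with isomorphisms $z_j:\bigotimes_iE_i^{c_{ij}}\to\Lambda_j^{b_j}$, for $1\le j\le\ell$.
\end{itemize}
Omitting the last item defines the stack $\CC(\Delta,w)$.
\end{defn}

A choice of bases of the $E_i$ and $\Lambda_j$ turns $x,y,z$ into functions. Therefore $\CC=[W/H]$, where
\[
W=Z_\Delta\times\Gm^d\times\Gm^\ell,\qquad Z_\Delta=\bigl\{x\in\aaa^n\bigm|\{i\mid x_i=0\}\in\Delta\bigr\},
\]
and the group $H=\Gm^n\times\Gm^\ell$ of changes of bases acts by
\begin{equation}\label{eq:action}
(\lambda,\nu)\cdot(x_i,\,y_k,\,z_j)=\Bigl(\lambda_ix_i,\ \ y_k\prod_i\lambda_i^{-w_{ik}},\ \ z_j\,\nu_j^{b_j}\prod_i\lambda_i^{-c_{ij}}\Bigr).
\end{equation}
In particular $\CC$ is smooth. The variety $W$ is covered by the invariant affine open sets $W_I=\{x_i\neq0\text{ for }i\notin I\}$, for $I\in\Delta$.

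On the dense open substack $[W_\emptyset/H]$, each $(E_i,x_i)$ is uniquely isomorphic to $(\OO,1)$. What remains of a collection is an object $(t_k,\Lambda_j,u_j)$ of $\TT$, given in coordinates by
\begin{equation}\label{eq:tu}
t_k=y_k\prod_ix_i^{w_{ik}},\qquad u_j=z_j\prod_ix_i^{c_{ij}}.
\end{equation}
The tensor product corresponds to multiplication in the torus $W_\emptyset$, so $[W_\emptyset/H]=\TT$ as Picard stacks. The group law extends to an action of $\TT$ on $\CC$:
\[
(t_k,\Lambda'_j,u_j)\cdot(E_i,x_i,y_k,\Lambda_j,z_j)=(E_i,\ x_i,\ t_ky_k,\ \Lambda'_j\otimes\Lambda_j,\ u_j\otimes z_j).
\]

\begin{lem}\label{lem:orbits}
\begin{enumerate}
\item Up to isomorphism, a point of $\CC$ is determined by $(E_i,x_i,y_k)$.
\item For $I\in\Delta$, the points with $\{i\mid x_i=0\}=I$ form one $T$-orbit $O_I$, which is dense in the closed substack $\{x_i=0\text{ for }i\in I\}$.
\end{enumerate}
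\end{lem}

\begin{proof}
(1) Any two $b_j$-th roots of a complex line are isomorphic.

(2) Two such points have isomorphic $(E_i,x_i)$. Once these are identified, their $y_k$ differ by an element of $T$, and (1) applies. Density is clear on $W$.
\end{proof}

\begin{prop}\label{prop:fan}
Assume that $\CC$ is separated. Then $\CC$ is a toric stack. The cones $\sigma_I=\sum_{i\in I}\qq_{\ge0}w_i$, for $I\in\Delta$, are distinct and form a simplicial fan $\Sigma$ with rays $\rho_i=\qq_{\geq 0}w_i$. The coarse space of $\CC$ is the toric variety $X_\Sigma$.
\end{prop}

\begin{proof}
The assumption means that $H$ acts properly on $W$. The stabilizers are then affine and proper, hence finite. So $\CC$ is Deligne-Mumford, and therefore a toric stack.

We claim that if $p,q\in\qq_{\ge0}^n$ have supports in $\Delta$ and $\sum p_iw_i=\sum q_iw_i$, then $p=q$. After scaling, we may assume that all $p_i,q_i$ are integers divisible by all $b_j$. Then $((s^{p_i})_i,1,1)$ and $((s^{q_i})_i,1,1)$ are $\cc[[s]]$-points of $W$. By \eqref{eq:action}, the first is carried to the second by the $\cc((s))$-point of $H$ with coordinates
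\[
\lambda_i=s^{q_i-p_i},\qquad \nu_j=s^{\sum_ic_{ij}(q_i-p_i)/b_j}.
\]
By properness this is a $\cc[[s]]$-point of $H$, which forces $p=q$.

Applied to the positive and negative parts of a linear relation, the claim shows that $(w_i)_{i\in I}$ is linearly independent for $I\in\Delta$. It also shows that the $\sigma_I$ are distinct and that $\sigma_I\cap\sigma_J=\sigma_{I\cap J}$. Hence $\Sigma$ is a simplicial fan.

The $H$-invariant Laurent monomials in $x,y,z$ are the $t^m$ with $m\in\zz^d$. By \eqref{eq:tu}, $t^m$ is regular on $W_I$ if and only if $\langle m,w_i\rangle\ge0$ for all $i\in I$. So the coarse space of $[W_I/H]$ is $\Spec\cc[\sigma_I^\vee\cap\zz^d]$. Since $W_I\cap W_J=W_{I\cap J}$, these spaces glue to $X_\Sigma$.
\end{proof}

\section{Toric stacks as stacks of $\Delta$-collections}\label{sec:main}

In this section $\XX$ is an arbitrary toric stack. We compute the divisor of its invariant volume form, and deduce that $\XX$ is one of the stacks of Section \ref{sec:coll}.

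\subsection{The invariant volume form}
The coordinates $t_1,\dots,t_d$ of $T$ are rational functions on $\XX$, invertible on $\TT$. Put $\omega=\dlog t$.

\begin{lem}\label{lem:omega}
The reduced irreducible components $\DD_1,\dots,\DD_n$ of $\XX\setminus\TT$ are $T$-invariant divisors, and
\[
\dv\omega=-(\DD_1+\dots+\DD_n).
\]
\end{lem}

\begin{proof}
Differentiating the action $T\times\XX\to\XX$ at $1\in T$ gives vector fields $\theta_1,\dots,\theta_d$ on $\XX$ with $\theta_k(t_l)=\delta_{kl}t_l$. Their product $\theta=\theta_1\wedge\dots\wedge\theta_d$ is a section of the anticanonical bundle, and $\langle\omega,\theta\rangle=1$. In particular $\theta$ has no zero on $\TT$.

Conversely, suppose $\theta(P)\neq0$. The orbit map $T\to\XX$ of $P$ is then \'etale at $1$, so its image meets the dense substack $\TT$. As $\TT$ is invariant, $P\in\TT$. Thus $\XX\setminus\TT$ is the zero locus of $\theta$, and the $\DD_i$ are divisors. They are invariant because $T$ is connected.

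On a small \'etale chart, let $f_i$ be an equation of $\DD_i$. The product $F=f_1\cdots f_n$ is reduced, so $\theta/F$ is regular. Each $t_k$ is a unit times a Laurent monomial in the $f_i$. Hence $dt_k/t_k$ is a regular form plus an integral combination of the $df_i/f_i$. When $\omega$ is expanded, each $df_i/f_i$ occurs at most once in each nonzero term, so $F\omega$ is regular. Since $\langle F\omega,\theta/F\rangle=1$, the form $F\omega$ vanishes nowhere.
\end{proof}

\subsection{The isomorphism}
Let $(t_k,\Lambda_j,u_j)$ be the universal object on $\TT$. Extend each $\Lambda_j$ to a line bundle on $\XX$ (\S\ref{sub:conv}), so that $u_j$ becomes a rational section of $\Lambda_j^{b_j}$. Define $w$, $c$ and $\Delta$ by
\begin{equation}\label{eq:data}
\dv t_k=\sum_iw_{ik}\DD_i,\qquad \dv u_j=\sum_ic_{ij}\DD_i,\qquad \Delta=\Bigl\{I\Bigm|\bigcap_{i\in I}\DD_i\neq\emptyset\Bigr\}.
\end{equation}
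Let $(E_i,x_i)=(\OO(\DD_i),1)$. Let $y_k:\OO(\dv t_k)\to\OO$ be multiplication by $t_k$, and let $z_j:\OO(\dv u_j)\to\Lambda_j^{b_j}$ be multiplication by $u_j$. This collection defines a morphism
\[
\Phi:\XX\longrightarrow\CC=\CC(\Delta,w,c).
\]
By construction $\Phi^{-1}(\TT)=\TT$, and $\Phi$ restricts to the identity of $\TT$.

\begin{thm}\label{thm:main}
The morphism $\Phi$ is an isomorphism of toric stacks.
\end{thm}

\begin{proof}
Let $\YY=\XX\times_\CC W$, with projection $\varphi:\YY\to W$. As an $H$-torsor over $\XX$, the stack $\YY$ is smooth, separated and Deligne-Mumford. Its dimension is $n+d+\ell=\dim W$.

\emph{Step 1: $\varphi$ is \'etale.} The top form
\[
\Omega=dx_1\wedge\dots\wedge dx_n\wedge\dlog y\wedge\dlog z
\]
vanishes nowhere on $W$. By \eqref{eq:tu},
\[
\Omega=x_1\cdots x_n\,\dlog x\wedge\dlog t\wedge\dlog u.
\]
Let $U\to\XX$ be an \'etale chart on which the $E_i$ and $\Lambda_j$ are trivialized. Then $x_i$ becomes an equation $f_i$ of $\DD_i$, and $u_j$ becomes a rational function $g_j$. On the chart $U\times H$ of $\YY$ we have
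\[
\varphi^*x_i=\lambda_if_i,\qquad\varphi^*t_k=t_k,\qquad\varphi^*u_j=\nu_j^{b_j}g_j.
\]
Since $\omega$ has top degree on $U$, its product with any $df_i$ or $dg_j$ is zero. Therefore
\[
\varphi^*\Omega=b_1\cdots b_\ell\;d\lambda_1\wedge\dots\wedge d\lambda_n\wedge(f_1\cdots f_n\,\omega)\wedge\dlog\nu.
\]
By Lemma \ref{lem:omega} this form vanishes nowhere, so $\varphi$ is \'etale.

\emph{Step 2: $\Phi$ is an open immersion.} The inverse image of $\TT$ in $\YY$ is open and dense, and $\varphi$ maps it isomorphically onto $W_\emptyset$. By Lemma \ref{lem:open}, $\varphi$ is an open immersion. As $W\to\CC$ is a smooth cover, so is $\Phi$.

\emph{Step 3: $\Phi$ is surjective.} An element $\tau\in T$ preserves each $\DD_i$ and pulls $t_k$ back to $\tau_kt_k$. It therefore pulls $(E_i,x_i,y_k)$ back to $(E_i,x_i,\tau_ky_k)$. By Lemma \ref{lem:orbits}(1), $\Phi(\tau\cdot P)\simeq\tau\cdot\Phi(P)$ for every point $P$. So the image of $\Phi$ is a union of orbits. Let $I\in\Delta$. By the definition of $\Delta$, the image meets $\{x_i=0\text{ for }i\in I\}$. Being open, it meets $O_I$ by Lemma \ref{lem:orbits}(2), and hence contains it.

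Thus $\Phi$ is an isomorphism. It is toric because it is the identity on $\TT$.
\end{proof}

Since $\XX$ is separated, Proposition \ref{prop:fan} now applies.

\begin{cor}\label{cor:coarse}
The cones $\sigma_I$ defined by \eqref{eq:data} form a simplicial fan $\Sigma$, and the coarse space of $\XX$ is $X=X_\Sigma$. \qed
\end{cor}

\section{Toric stacks as root stacks}\label{sec:roots}

In this section we obtain the tower of the introduction by forgetting part of a collection.

\begin{proof}[Proof of Theorem \ref{thm:I}]
By Theorem \ref{thm:main} and Corollary \ref{cor:coarse}, we may assume that $\XX=\CC(\Delta,w,c)$ and $X=X_\Sigma$. Write $w_i=a_iv_i$ with $a_i\in\nn_{>0}$ and $v_i\in\zz^d$ primitive. Consider the morphisms
\[
\CC(\Delta,w,c)\xrightarrow{\ r\ }\CC(\Delta,w)\xrightarrow{\ \pi\ }\CC(\Delta,v),
\]
where $r$ forgets the $(\Lambda_j,z_j)$ and $\pi(E_i,x_i,y_k)=(E_i^{a_i},x_i^{a_i},y_k)$. On the tori they induce the projection $T\times\BB G\to T$ and the identity of $T$.

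To lift an object along $r$ is to choose, for each $j$, a $b_j$-th root of the line bundle
\[
L_j:=\bigotimes_iE_i^{c_{ij}}.
\]
To lift an object along $\pi$ is to choose, for each $i$, an $a_i$-th root of its $i$-th line bundle with section. So $r$ is the fibre product of the $b_j$-th roots of the $L_j$, and $\pi$ is the fibre product of the $a_i$-th roots of the divisors $\{x_i=0\}$. For the existence statements, it remains to identify the targets of $r$ and $\pi$.

Both targets are separated. Indeed, let $f:\XX\to\YY$ be $r$ or $\pi\circ r$; it is proper and surjective. The diagonals satisfy $\delta_\YY\circ f\simeq(f\times f)\circ\delta_\XX$, and the right side is universally closed. Since $f$ is surjective, the affine morphism $\delta_\YY$ is universally closed, hence proper. By Proposition \ref{prop:fan}, both targets are toric orbifolds with coarse space $X$, and $\{x_i=0\}$ lies over the divisor of $\rho_i$.

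As $r$ is a $G$-banded gerbe over an orbifold, $\CC(\Delta,w)=\Xrig$ by \S\ref{sub:roots}. In $\CC(\Delta,w)$, a point of $O_{\{i\}}$ has automorphism group
\begin{equation}\label{eq:stab}
\{\lambda_i\in\cc^*\mid\lambda_i^{w_{ik}}=1\text{ for all }k\}=\mu_{a_i}.
\end{equation}
The same computation for $\CC(\Delta,v)$ shows that it has nontrivial automorphisms only on the $O_I$ with $|I|\ge2$. These have codimension at least $2$, so $\CC(\Delta,v)$ is canonical. Conversely, by Theorem \ref{thm:main} and Corollary \ref{cor:coarse}, any toric orbifold with coarse space $X$ is $\CC(\Delta,(a_i'v_i))$ for some positive integers $a'_i$. If it is canonical, \eqref{eq:stab} gives $a_i'=1$ for all $i$. Hence $\Xcan=\CC(\Delta,v)$, and existence is proved in (1) and (2).

We turn to uniqueness. For any $(a_i')$, the fibre product in (1) is $\CC(\Delta,(a'_iv_i))$. By \eqref{eq:stab}, $a_i'$ is the order of its stabilizer over a general point of the divisor of $\rho_i$. So an isomorphism with $\Xrig$ over $X$ forces $a'_i=a_i$.

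Finally, suppose that the banded gerbe $\XX$ is also the fibre product of the $b_j$-th roots of line bundles $L'_j$, with universal roots $\Lambda'_j$. The group $G$ acts on both $\Lambda_j$ and $\Lambda'_j$ through the projection $G\to\mu_{b_j}$. Hence $\Lambda'_j\otimes\Lambda_j^{-1}\simeq r^*M_j$ for some $M_j\in\Pic(\Xrig)$. Taking $b_j$-th powers and using the injectivity of $r^*$, we get $L'_j\simeq L_j\otimes M_j^{b_j}$.
\end{proof}

\begin{rem}
The uniqueness statements are meant over $X$ and for banded gerbes, as in \cite[\S5 and \S6.3]{FMN}. Both qualifications are necessary. A toric automorphism of $\pp^1$ exchanges the two rays. Also, dualizing the root gives a toric isomorphism $\sqrt[3]{\OO(1)/\pp^1}\simeq\sqrt[3]{\OO(-1)/\pp^1}$, which inverts the band.
\end{rem}

\section{Toric stacks versus stacky fans}\label{sec:fans}

In this section we recognize the quotient of \cite{BCS} as a slice of $[W/H]$.

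A \emph{stacky fan} $\bS=(N,\Sigma,\beta)$ consists of a finitely generated abelian group $N$, a simplicial fan $\Sigma$ whose rays $\rho_1,\dots,\rho_n$ span $N\otimes\qq$, and a homomorphism $\beta:\zz^n\to N$ such that the image of $\beta(e_i)$ in $N\otimes\qq$ generates $\rho_i$. Choose a resolution $0\to\zz^\ell\xrightarrow{Q}\zz^{d+\ell}\to N\to0$ and a lift $B:\zz^n\to\zz^{d+\ell}$ of $\beta$. Put
\[
G_{\bS}=\Hom(\coker[BQ]^*,\cc^*)=\ker\bigl([BQ]:\Gm^{n+\ell}\to\Gm^{d+\ell}\bigr).
\]
Up to isomorphism, this group and its projection to $\Gm^n$ do not depend on the choices \cite[\S2]{BCS}. Let $\Delta$ consist of the sets $\{i\mid\rho_i\subset\sigma\}$, for $\sigma\in\Sigma$. The stack of $\bS$ is $\XX(\bS)=[Z_\Delta/G_{\bS}]$, with torus $[\Gm^n/G_{\bS}]$.

\begin{lem}\label{lem:bcs}
Write $N=\zz^d\oplus\bigoplus_j\zz/b_j\zz$, and lift $\beta(e_i)$ to $(w_i,c_i)\in\zz^{d+\ell}$. There is an isomorphism $\XX(\bS)\simeq\CC(\Delta,w,c)$ which restricts to an isomorphism of Picard stacks between the tori.
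\end{lem}

\begin{proof}
Take $Be_i=(w_i,c_i)$ and $Qe_j=-b_je_{d+j}$. By \eqref{eq:action}, $H$ acts on the factor $\Gm^{d+\ell}$ of $W$ through the homomorphism with matrix $-[BQ]$. Its kernel is $G_{\bS}$, and it is surjective because the rays span. So the inclusion of $Z_\Delta\times\{1\}$ induces $[Z_\Delta/G_{\bS}]\simeq[W/H]$. On the tori this comes from the compatible group homomorphisms $G_{\bS}\to H$ and $\Gm^n\to W_\emptyset$, so it is a morphism of Picard stacks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Define $(\Delta,w,c)$ by \eqref{eq:data}. Let $N=\zz^d\oplus\bigoplus_j\zz/b_j\zz$, and let $\beta(e_i)$ be the class of $(w_i,c_i)$. By Corollary \ref{cor:coarse} and the spanning hypothesis, $\bS=(N,\Sigma,\beta)$ is a stacky fan. Theorem \ref{thm:main} and Lemma \ref{lem:bcs} give a toric isomorphism $\XX\simeq\XX(\bS)$.

Now let $\XX$ be an orbifold, and suppose that it is isomorphic as a toric stack to $\XX(N',\Sigma',\beta')$. By Lemma \ref{lem:bcs}, the generic stabilizer of the latter has the order of the torsion subgroup of $N'$. So $N'$ is free. It is the lattice of one-parameter subgroups of the torus, and the isomorphism identifies it with $\zz^d$. We obtain an isomorphism $\XX\simeq\CC(\Delta',w')$ which is the identity on $T$, where $w'_i=\beta'(e_i)$. The boundary components of $\CC(\Delta',w')$ are the $\{x_i=0\}$. By \eqref{eq:tu} the orders of $t_k$ along them are the $w'_{ik}$, and $\Delta'$ records which of them meet. Comparing with \eqref{eq:data}, we get $(\Delta',w')=(\Delta,w)$ once the rays are numbered alike. Thus $\Sigma'=\Sigma$ and $\beta'=\beta$.
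\end{proof}

\begin{rem}
The complement of $Z_\Delta$ in $\aaa^n$ has codimension at least $2$. So $Z_\Delta$ has trivial Picard group and only constant units, and $\Pic(\XX)$ is the character group of $G_{\bS}$. Under the spanning hypothesis, this recovers the presentation $\XX\simeq[Z_\Delta/\Hom(\Pic(\XX),\cc^*)]$ of \cite[\S7.1]{FMN}.
\end{rem}

\begin{exmp}
Let $\XX=\pp(6,4)$, with coordinates $x_1,x_2$ of weights $6,4$. The triple $t=x_1^2/x_2^3$, $\Lambda=\OO(1)$, $u=x_1/x_2$ identifies its torus with $\Gm\times\BB\mu_2$. The orders of $t$ and $u$ give $\beta(e_1)=(2,1)$ and $\beta(e_2)=(-3,1)$ in $\zz\oplus\zz/2\zz$. The choice $u=x_2^2/x_1$ gives $(2,1)$ and $(-3,0)$ instead. These are the two stacky fans listed in \cite[\S7.3]{FMN}.
\end{exmp}

\appendix
\section{\'Etale birational morphisms}\label{app}

The following lemma is well known for schemes. We include the proof because we do not assume that the morphism is representable.

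\begin{lem}\label{lem:open}
Let $\varphi:\YY\to W$ be an \'etale morphism from a separated Deligne-Mumford stack to a variety. If $\varphi$ is an open immersion on a dense open substack $\YY_0$, then $\varphi$ is an open immersion.
\end{lem}

\begin{proof}
The diagonal $\delta:\YY\to\YY\times_W\YY$ is representable. It is \'etale because $\varphi$ is, and proper because $\YY$ is separated. So it is finite \'etale. It has degree one over $\YY_0\times_W\YY_0$. This substack is dense, being the intersection of the inverse images of $\YY_0$ under the two projections, which are open maps. Hence $\delta$ has degree one everywhere, that is, $\varphi$ is a monomorphism. Being \'etale, $\varphi$ has open image and admits sections \'etale locally on that image. It is therefore an isomorphism onto its image.
\end{proof}

\end{document}
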